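\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\C}{\mathrm{C}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dom}{\mathcal{D}}

\title[The primitive equations in Lipschitz basins]{Global strong solutions to the primitive equations in basins with Lipschitz coastline and Lipschitz topography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the three-dimensional primitive equations of the ocean with no-slip conditions on the sea floor and on the side walls. It is shown that they have a unique global strong solution for arbitrarily large $\H^1$-velocities and bounded temperatures, provided only that the coastline and the strictly positive depth function are Lipschitz. Moreover, data of finite energy generate a solution which is strong for all positive times. The proof combines maximal regularity and the square root property of the planar Stokes operator with an estimate for the bottom stress and a weighted estimate for the vertical shear.
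\end{abstract}
\maketitle

\section{Introduction}

\noindent The primitive equations are the basic model for the large scale motion of the ocean. They are also one of the few three-dimensional viscous fluid models for which global regularity is known for large data. The available theorems, however, require a flat or smooth sea floor. They exclude ridges and trenches, as well as the piecewise affine topographies used in computations. This article treats basins which are merely Lipschitz.

The analysis of these equations was initiated by Lions, Temam and Wang~\cite{LTW}, who constructed weak solutions. Ziane~\cite{Zia} proved $\H^2$-regularity for the linear stationary problem, and local strong solutions were obtained by Guill\'en-Gonz\'alez, Masmoudi and Rodr\'iguez-Bellido~\cite{GMR}; see~\cite{PTZ} for a survey. Global strong solutions for large data are due to Cao and Titi~\cite{CT} and Kobelkov~\cite{Kob} in the case of a flat, stress-free bottom. Hieber and Kashiwabara~\cite{HK} developed an $\L^p$-theory in periodic layers. The result closest to ours is that of Kukavica and Ziane~\cite{KZ}, who allowed no-slip conditions and a variable depth, with smooth coastline and smooth depth function. To our knowledge, global regularity over a Lipschitz sea floor has been open, even for small Lipschitz constants.

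Let us state the problem. Let $M\subset\IR^2$ be a bounded Lipschitz domain, let $h:\overline M\to(0,\infty)$ be Lipschitz continuous and put
\[
 \Omega:=\{(x,z): x\in M,\ -h(x)<z<0\}.
\]
The velocity $u=(v,w)$, with horizontal part $v$, the pressure $\pi$ and the temperature $b$ satisfy
\begin{equation}\tag{PE}\label{PE}
\left\{\begin{aligned}
 \partial_t v-\Delta v+(u\cdot\nabla)v+\kappa v^\perp+\nabla_H\pi&=0,\\
 \partial_z\pi=b,\qquad \dv u&=0,\\
 \partial_t b-\Delta b+u\cdot\nabla b&=0
\end{aligned}\right.
\qquad\text{in }(0,\infty)\times\Omega .
\end{equation}
Here $\kappa\in\IR$ is the Coriolis parameter and the index $H$ refers to the variable $x$. The boundary and initial conditions are
\begin{equation}\tag{BC}
\left\{\begin{aligned}
 \partial_zv=0,\quad w&=0&&\text{on the surface }z=0,\\
 v=0,\quad w&=0&&\text{on the bottom }z=-h(x),\\
 v&=0&&\text{on the side walls }x\in\partial M,\\
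 \partial_\nu b&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
and $v(0)=v_0$, $b(0)=b_0$.

We prove global strong well-posedness in this generality, Theorem~\ref{Thm: global}, and construct solutions from data of finite energy which regularize instantly, Theorem~\ref{Thm: energy}. There is no restriction on the size of the data or of the Lipschitz constants.

The proof in~\cite{KZ} estimates a Lebesgue norm of $v$, with the pressure taken from the planar Stokes system for the vertically integrated velocity, together with $\partial_zv$, and then the full gradient. We keep this outline. Its ingredients, however, are lost in Lipschitz domains. Already for the Laplacian there is no $\H^2$-regularity~\cite{JK}, and $\partial_zv$ need not belong to $\H^1$ near a ridge. In~\cite{KZ} this last property controls both the bottom stress and the term $w\partial_zv$.

Our starting point is an idea of Hieber, Kozono, Monniaux and Tolksdorf~\cite{HKMT}. For the Keller-Segel-Navier-Stokes system they showed that scaling critical estimates can be closed in Lipschitz domains without knowing the domains of the linear operators: maximal regularity and the description of the square roots suffice. For the underlying theory of the Stokes operator we refer to~\cite{MM,Shen,GT}, and for recent progress to~\cite{BG,Shen26}. We apply this idea on $M$. The exponents $4/3$ and $4$ are admissible for every planar Lipschitz domain, and $4$ is the Sobolev exponent of $4/3$. This leads to a bound for the pressure in $\L^2_t\L^4_x$ which is linear in $\|v\|_{\L^4}$.

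Two further steps are needed. The bottom stress is estimated by duality with a caloric extension, without any bound on $\nabla\partial_zv$. The estimate for $\partial_zv$ is replaced by an $\L^4$-estimate for $d\,\partial_zv$, where $d$ is the vertical distance to the bottom. Derivatives of this kind are familiar from boundary layer theory~\cite{MR}; see also~\cite{BKL} for weighted estimates in the two-dimensional hydrostatic problem. For the stationary problem we adapt the translation method of Savar\'e~\cite{Sav}.

Note that the depth is bounded away from zero, as in~\cite{KZ}. We make no claim about basins without side walls, nor about uniqueness for data in $\L^2$.

Section~\ref{Sec: prelim} contains the setting, the main results and the stationary theory. Local solutions are constructed in Section~\ref{Sec: local}. Sections~\ref{Sec: stress} and~\ref{Sec: pressure} deal with the bottom stress and the pressure, and Section~\ref{Sec: global} completes the proofs.

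\section{Preliminaries and Main Results}\label{Sec: prelim}

\noindent Extend $h$ to a Lipschitz function on $\IR^2$ with $0<h_0\le h\le h_1$. We extend $v$ evenly and $w$, $b$ oddly in $z$ to
\[
 D:=\{(x,z):x\in M,\ |z|<h(x)\},\qquad\text{and set}\qquad d(x,z):=(h(x)-|z|)_+ .
\]
The condition $\partial_zv=0$ at the surface is then expressed by evenness. Functions on $D$ are extended by zero, and $\overline g:=\int_\IR g\,\d z$. We write $\|\cdot\|_r$ for the norm of $\L^r(D)$ or $\L^r(M)$, and $\L^2\L^r$ for $\L^2(0,T;\L^r)$. Unless stated otherwise, constants $C$ depend only on $\Omega$.

Define
\[
 X_0:=\{v\in\L^2(D;\IR^2):\overline v\in\L^2_\sigma(M)\},\qquad X_{1/2}:=X_0\cap\H^1_0(D;\IR^2).
\]
Fix $\zeta\in\C_c^\infty(-h_0,h_0)$ with $\int\zeta=1$. The splitting $v=(v-\zeta\overline v)+\zeta\overline v$ shows that $\C_c^\infty(D)\cap X_0$ is dense in both spaces and that $X_0^\perp=\nabla_H\H^1(M)$. Let $\IP$ be the orthogonal projection onto $X_0$. The hydrostatic Stokes operator $A$ is the positive self-adjoint operator on $X_0$ associated with the form $\int_D\nabla v:\nabla\varphi$ on $X_{1/2}$. By Poincar\'e's inequality, $\|\nabla v\|_2\le C\|Av\|_2$.

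The map $\varphi\mapsto\dv_H\overline\varphi$ sends $\H^1_0(D;\IR^2)$ onto the mean value free subspace $\L^2_{\mathrm{av}}(M)$ of $\L^2(M)$, and its kernel is $X_{1/2}$. Hence, for $v\in\dom(A)$,
\begin{equation}\label{Eq: A}
 Av=-\Delta v+\nabla_Hp\quad\text{with } p\in\L^2_{\mathrm{av}}(M),\quad \|p\|_2\le C\|Av\|_2 .
\end{equation}

For $v\in X_{1/2}$ let $U:=\int_{-\infty}^zv\,\d z'$ if $z<0$ and $U:=-\int_z^\infty v\,\d z'$ if $z>0$. The vertical velocity is $w:=-\dv_HU$. The field $u=(v,w)$ is divergence free in $\IR^3$, and $u|_\Omega\in\L^2_\sigma(\Omega)$ if $v$ is even. Hardy's inequality on vertical lines gives, for $1<r<\infty$ and $\varphi\in\H^1_0(D)$,
\begin{equation}\label{Eq: Hardy}
 \|U/d\|_r\le C_r\|v\|_r,\qquad \|w/d\|_r\le C_r\|\nabla v\|_r,\qquad \|\varphi/d\|_2\le2\|\partial_z\varphi\|_2 .
\end{equation}

Writing $\pi=p-\int_z^0b\,\d z'$, the momentum equation becomes
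\begin{equation}\label{Eq: momentum}
 \partial_tv-\Delta v+\nabla_Hp=G-N(v,v),
\end{equation}
where
\[
 N(v,v'):=(v\cdot\nabla_H)v'+w\,\partial_zv',\qquad G:=-\kappa v^\perp+\int_z^0\nabla_Hb\,\d z' .
\]
Let $\IE_T:=\H^1(0,T;X_0)\cap\L^2(0,T;\dom(A))$, which embeds into $\C([0,T];X_{1/2})$, with the norm
\[
 \|v\|_{\IE_T}:=\|\partial_tv\|_{\L^2\L^2}+\|Av\|_{\L^2\L^2}+\|\nabla v\|_{\L^\infty\L^2}.
\]
We call $(v,b)$ a \emph{strong solution} on $[0,T]$ if $v\in\IE_T$ is even and satisfies $\partial_tv+Av=\IP(G-N(v,v))$, and if
\[
 b\in\L^\infty((0,T)\times\Omega)\cap\L^2(0,T;\H^1(\Omega))\cap\H^1(0,T;\H^1(\Omega)^*)
\]
satisfies, for almost every $t$,
\begin{equation}\label{Eq: b}
 \langle\partial_tb,\varphi\rangle+\int_\Omega(\nabla b-bu)\cdot\nabla\varphi=0\qquad(\varphi\in\H^1(\Omega)).
\end{equation}
Lemma~\ref{Lem: bilinear} will show that $N(v,v)\in\L^2\L^2$. Thus \eqref{Eq: momentum} holds with a unique $p\in\L^2(0,T;\L^2_{\mathrm{av}}(M))$. For smooth basins one has $\dom(A)\subset\H^2$, and this is the usual notion of a strong velocity field.

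\begin{theorem}[Global existence]\label{Thm: global}
Let $M\subset\IR^2$ be a bounded Lipschitz domain, let $h:\overline M\to(0,\infty)$ be Lipschitz and let $\kappa\in\IR$. For every even $v_0\in X_{1/2}$ and every $b_0\in\L^\infty(\Omega)$ there is a unique pair $(v,b)$ with these initial values which is a strong solution to \eqref{PE} on $[0,T]$ for all $T>0$. Moreover, for every $\delta>0$,
\begin{equation}\label{Eq: uniform}
 \sup_{t\ge\delta}\Big(\|\nabla v(t)\|_2^2+\int_t^{t+1}\|Av\|_2^2\,\d s\Big)\le K,
\end{equation}
where $K$ depends only on $\Omega$, $\kappa$, $\delta$ and an upper bound for $\|v_0\|_2+\|b_0\|_\infty$.
\end{theorem}

\begin{theorem}[Data of finite energy]\label{Thm: energy}
In the same setting let $v_0\in X_0$ be even and $b_0\in\L^\infty(\Omega)$. Then there is $(v,b)\in\C([0,\infty);X_0\times\L^2(\Omega))$ with these initial values which is a strong solution on $[\delta,T]$ for all $0<\delta<T$ and satisfies \eqref{Eq: uniform}.
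\end{theorem}

Both theorems rest on the following linear estimate.

\begin{theorem}[Pressure estimate]\label{Thm: pressure}
There are $T_0\in(0,1]$ and $C>0$, depending only on $\Omega$, with the following property. Let $0<T\le T_0$, let $v\in\IE_T$ with $v(0)=0$, and let $p\in\L^2(0,T;\L^2_{\mathrm{av}}(M))$ and $f\in\L^2\L^2$ satisfy
\[
 \partial_tv-\Delta v+\nabla_Hp=f=f_1+\partial_zf_2\quad\text{in }(0,T)\times D.
\]
If $f_1,f_2/d\in\L^2\L^{4/3}$, then
\[
 \|p\|_{\L^2\L^4}\le C\big(\|f_1\|_{\L^2\L^{4/3}}+\|f_2/d\|_{\L^2\L^{4/3}}+\|\nabla v\|_{\L^2\L^2}\big).
\]
\end{theorem}

We next list the known results on $M$ that will be used. Let $S_r$ denote the Stokes operator on $\L^r_\sigma(M)$ and $\IQ$ the Helmholtz projection. The following holds for $r\in\{4/3,2,4\}$, and the operators for different $r$ are consistent.
\begin{enumerate}
\item[(S1)] The direct decomposition $\L^r(M;\IR^2)=\L^r_\sigma(M)\oplus\nabla_H\W^{1,r}(M)$ holds, with $\IQ$ bounded~\cite{Mit}.
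\item[(S2)] $S_r$ is invertible and has maximal $\L^2$-regularity on $(0,\infty)$~\cite[Cor.~1.2, Thm.~1.6]{GT}.
\item[(S3)] $\dom(S_r^{1/2})=\W^{1,r}_{0,\sigma}(M)$, and $\dom(S_2^\alpha)\hookrightarrow\H^{2\alpha}(M)$ for $0\le\alpha<3/4$; see~\cite[Thm.~1.3]{GT} and~\cite[Thm.~5.1]{MM}.
\end{enumerate}
We also need two inequalities of Ne\v{c}as type for $P\in\L^2(M)$, which follow from the integral operators in~\cite{CM}:
\begin{equation}\label{Eq: Necas}
\begin{aligned}
 \|P\|_4&\le C\big(\|\nabla_HP\|_{\W^{-1,4}(M)}+\|P\|_2\big),\\
 \|P\|_{\H^{1/3}(M)}&\le C\big(\|\nabla_HP\|_{\H^{-2/3}(M)}+\|P\|_2\big).
\end{aligned}
\end{equation}

We do not determine $\dom(A)$. The next two lemmas contain all that is needed about it. By $\Delta_D$ we denote the Dirichlet Laplacian on $\L^2(D)$.

\begin{lemma}\label{Lem: translation}
For $v\in\dom(A)$ and $Z\in\IR^3$,
\[
 \|\nabla v(\cdot-Z)-\nabla v\|_{\L^2(\IR^3)}^2\le C|Z|\,\|\nabla v\|_2\|Av\|_2 .
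\]
The same estimate holds with $\Delta_D$ in place of $A$.
\end{lemma}

\begin{proof}
Cover $\overline M$ by finitely many open sets, in each of which $\overline M$ can be translated into $M$ along a cone of directions. Gluing the axes of these cones by a partition of unity, we obtain $\xi\in\C_c^\infty(\IR^2;\IR^2)$ and $c>0$ such that, for small $\eps$, the diffeomorphism $F(x):=x+\eps\xi(x)$ maps $\overline M$ to points of $M$ at distance at least $2c\eps$ from $\partial M$. Let $\gamma:=1-C_1\eps$. If $C_1$ is large, then $(x,z)\mapsto(F(x),\gamma z)+Z$ maps $\overline D$ into $D$ for all $|Z|\le c\eps$, because $h$ is Lipschitz and $h\ge h_0$. Define
\[
 v_\eps(F(x),\gamma z):=\frac{\nabla F(x)\,v(x,z)}{\gamma\det\nabla F(x)} .
\]
Then $\overline{v_\eps}$ is the Piola transform of $\overline v$ and hence divergence free. Thus $v_\eps^Z:=v_\eps(\cdot-Z)\in X_{1/2}$ for $|Z|\le c\eps$. A change of variables and Poincar\'e's inequality give
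\[
 \|\nabla v_\eps^Z\|_2^2\le(1+C\eps)\|\nabla v\|_2^2,\qquad \|v_\eps^Z-v\|_2\le C\eps\|\nabla v\|_2 .
\]
Consequently,
\[
 \|\nabla(v_\eps^Z-v)\|_2^2=\|\nabla v_\eps^Z\|_2^2-\|\nabla v\|_2^2-2\int_DAv\cdot(v_\eps^Z-v)\le C\eps\|\nabla v\|_2\|Av\|_2 .
\]
For small $Z$ take $\eps=|Z|/c$ and use this estimate for both $Z$ and $0$, writing
\[
 v(\cdot-Z)-v=(v-v_\eps)(\cdot-Z)+(v_\eps^Z-v).
\]
For the remaining $Z$ the claim follows from $\|\nabla v\|_2\le C\|Av\|_2$. For $\Delta_D$ one uses $v_\eps(F(x),\gamma z):=v(x,z)$.
\end{proof}

\begin{lemma}\label{Lem: domain}
Let $v\in\dom(A)$ and let $p$ be as in \eqref{Eq: A}.
\begin{enumerate}
\item[(a)] For $0\le s<1/2$ one has $\|\nabla v\|_{\H^s(\IR^3)}\le C_s\|\nabla v\|_2^{1-s}\|Av\|_2^s$.
\item[(b)] $\|p\|_{\H^{1/3}(M)}\le C\|Av\|_2$.
\item[(c)] For $\beta\in\{3/4,1\}$ one has $d^\beta\partial_zv\in\H^1_0(D)$ and $\|\nabla(d^\beta\partial_zv)\|_2\le C\|Av\|_2$.
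\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\rho:=\|Av\|_2/\|\nabla v\|_2\ge1/C$. The left-hand side in Lemma~\ref{Lem: translation} is at most $C\|\nabla v\|_2^2\min(1,\rho|Z|)$. Integrate this against $|Z|^{-3-2s}\,\d Z$.

For (b), multiply \eqref{Eq: A} by $\zeta(z)$ and integrate in $z$. This gives $\nabla_Hp=\overline{\zeta Av}+\overline{\zeta''v}+\Delta_H\overline{\zeta v}$ in $M$. Now use (a) with $s=1/3$ and \eqref{Eq: Necas}.

For (c), let $\eta:=(d^\beta-\eps)_+$ and let $\delta_\sigma$ be the vertical difference quotient. For small $\sigma$ the function $\delta_{-\sigma}(\eta^2\delta_\sigma v)$ lies in $\H^1_0(D)$ and has vanishing vertical integral, so it is an admissible test function. We use the identity
\begin{equation}\label{Eq: Caccioppoli}
 \nabla g:\nabla(\eta^2g)=|\nabla(\eta g)|^2-|\nabla\eta|^2|g|^2
\end{equation}
with $g=\delta_\sigma v$ and let $\sigma\to0$. This yields $\eta\partial_zv\in\H^1_0(D)$ and
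\[
 \|\nabla(\eta\partial_zv)\|_2\le C\big(\|Av\|_2+\|d^{-1/4}\partial_zv\|_2\big).
\]
By the fractional Hardy inequality on vertical lines, the last norm is bounded by $C\|\partial_zv\|_{\H^{1/4}(\IR^3)}$. Apply (a) and let $\eps\to0$.
\end{proof}

Sobolev's embedding and (a) show that $v\in\L^r(D)$ for all $r<\infty$ and that
\begin{equation}\label{Eq: 12}
 \|v\|_{12}\le C\|\nabla v\|_{12/5}\le C\|\nabla v\|_2^{3/4}\|Av\|_2^{1/4}.
\end{equation}
Put $a(x):=\|\nabla v(x,\cdot)\|_{\L^2(\IR)}$. The Cauchy-Schwarz inequality and the embedding $\H^{1/3}(\IR^2;\L^2(\IR))\hookrightarrow\L^3(\IR^2;\L^2(\IR))$ give
\begin{equation}\label{Eq: a}
 |w|\le Cd^{1/2}a,\qquad \|a\|_3\le C\|\nabla v\|_2^{2/3}\|Av\|_2^{1/3}.
\end{equation}

\section{Local solvability}\label{Sec: local}

\noindent We begin with the estimate of the nonlinearity.

\begin{lemma}\label{Lem: bilinear}
For $v,v'\in\dom(A)$,
\[
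 \|N(v,v')\|_2\le C\|\nabla v\|_2^{2/3}\|Av\|_2^{1/3}\,\|\nabla v'\|_2^{1/3}\|Av'\|_2^{2/3}.
\]
\end{lemma}

\begin{proof}
The term $(v\cdot\nabla_H)v'$ is bounded by $\|v\|_{12}\|\nabla v'\|_{12/5}$, and \eqref{Eq: 12} applies.

Let $a'$ be defined from $v'$ as above and put $m(x):=\|(d^{3/4}\partial_zv')(x,\cdot)\|_{\L^2(\IR)}$. By Lemma~\ref{Lem: domain}(c), $\|m\|_{\H^1(\IR^2)}\le C\|Av'\|_2$. The Gagliardo-Nirenberg inequality thus gives $\|m\|_{12}\le C\|\nabla v'\|_2^{1/6}\|Av'\|_2^{5/6}$. By \eqref{Eq: a} and H\"older's inequality in $z$,
\[
 \|(w\partial_zv')(x,\cdot)\|_{\L^2(\IR)}\le Ca\,(a')^{1/3}m^{2/3}.
\]
Hence $\|w\partial_zv'\|_2\le C\|a\|_3\|a'\|_3^{1/3}\|m\|_{12}^{2/3}$, and \eqref{Eq: a} finishes the proof.
\end{proof}

\begin{lemma}\label{Lem: temperature}
For $u\in\L^2(0,T;\L^2_\sigma(\Omega))$ and $b_0\in\L^\infty(\Omega)$ equation \eqref{Eq: b} has a unique solution $b=b[u]$ with $b(0)=b_0$ in the class stated there. It satisfies $\|b\|_\infty\le\|b_0\|_\infty$ and $\|\nabla b\|_{\L^2\L^2}\le\|b_0\|_2$, as well as
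\[
 \|\nabla(b[u]-b[u'])\|_{\L^2\L^2}\le\|b_0\|_\infty\|u-u'\|_{\L^2\L^2}.
\]
\end{lemma}

\begin{proof}
For bounded $u$, existence and the first two estimates are classical. Let $b,b'$ be bounded solutions for $u,u'$ and put $g=b-b'$. Since $g^2\in\H^1(\Omega)$, we have $\int gu\cdot\nabla g=0$. Testing with $g$ therefore gives
\[
 \frac{\d}{\d t}\|g\|_2^2+\|\nabla g\|_2^2\le\|b'\|_\infty^2\|u-u'\|_2^2 .
\]
This proves uniqueness. It also proves existence and all estimates, by approximating $u$ with bounded solenoidal fields.
\end{proof}

\begin{proposition}\label{Prop: local}
For even $v_0\in X_{1/2}$ and $b_0\in\L^\infty(\Omega)$ there is a strong solution on some interval $[0,T]$. Strong solutions are uniquely determined by their initial values.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem: temperature} we may regard $G$ as a function of $v$, and
\[
 \|G(v)-G(v')\|_{\L^2\L^2}\le C(|\kappa|+\|b_0\|_\infty)T^{1/2}\|v-v'\|_{\IE_T}.
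\]
Let $v_*(t):=\e^{-tA}v_0$. We seek $v=v_*+y$, where $y\in\IE_T$ is even, $y(0)=0$ and
\[
 y=(\partial_t+A)^{-1}\IP\big(G(v_*+y)-N(v_*+y,v_*+y)\big).
\]
Since $A$ is self-adjoint, $(\partial_t+A)^{-1}$ maps $\L^2(0,T;X_0)$ into $\IE_T$ with a bound independent of $T$. As $T\to0$, the norms of $Av_*$ and $G(v_*)$ in $\L^2\L^2$ tend to zero. Lemma~\ref{Lem: bilinear} then shows that, in $\L^2\L^2$,
\begin{gather*}
 \|N(v_*,v_*)\|=o(1),\qquad \|N(v_*,y)\|+\|N(y,v_*)\|\le o(1)\|y\|_{\IE_T},\\
 \|N(y,y')\|\le C\|y\|_{\IE_T}\|y'\|_{\IE_T}.
\end{gather*}
So the right-hand side is a contraction on a small ball of fixed radius for all small $T$. For every strong solution, $v-v_*$ lies in this ball if $T$ is small. This gives uniqueness near the initial time, and then on the whole interval by continuation.
\end{proof}

\section{The bottom stress}\label{Sec: stress}

\noindent Integrating \eqref{Eq: momentum} in $z$ produces the normal derivative of $v$ on the bottom. For $y\in\dom(\Delta_D)$ this term is the distribution
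\[
 \Lambda y:=\Delta_H\overline y-\overline{\Delta y}\quad\text{on }M.
\]

\begin{lemma}\label{Lem: Lambda}
For $g\in\L^2(D)$ and $t>0$ one has $\|\Lambda\e^{t\Delta_D}g\|_{4/3}\le Ct^{-7/8}\|g\|_{4/3}$.
\end{lemma}

\begin{proof}
Let $y\in\dom(\Delta_D)$ and $\Phi\in\C_c^\infty(M)$, regarded as a function on $D$. Then
\begin{equation}\label{Eq: Lambda}
 \langle\Lambda y,\Phi\rangle=-\int_D(\nabla y\cdot\nabla\Psi+\Psi\Delta y)\qquad\text{whenever }\Psi-\Phi\in\H^1_0(D).
\end{equation}
A vertical shift of length $\eps$ moves each half of the layer $\{d<\eps\}$ out of $D$. Lemma~\ref{Lem: translation} therefore yields
\[
 \int_{\{d<\eps\}}|\nabla y|^2\le C\eps\|\nabla y\|_2\|\Delta y\|_2 .
\]
Take $\Psi=\Phi\,(1-d/\eps)_+$ in \eqref{Eq: Lambda} and let $\eps\to0$. Only the term with the derivative on the cut-off survives, and we obtain the Rellich type inequality
\[
 \|\Lambda y\|_2^2\le C\|\nabla y\|_2\|\Delta y\|_2 .
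\]
Next, take $\Psi$ harmonic. The maximum principle gives $\|\Psi\|_\infty\le\|\Phi\|_\infty$, so $\|\Lambda y\|_1\le\|\Delta y\|_1$.

The Dirichlet heat semigroup is bounded analytic on $\L^2(D)$ and, by its Gaussian bounds, on $\L^1(D)$; see~\cite[Ch.~6, 7]{Ouh}. Thus $\Lambda\e^{t\Delta_D}$ has norm at most $Ct^{-3/4}$ between the $\L^2$-spaces and at most $Ct^{-1}$ between the $\L^1$-spaces. The claim follows by interpolation.
\end{proof}

Given $\Phi\in\C_c^\infty((0,T)\times M)$, let $\varphi\in\H^1(0,T;\L^2(D))\cap\L^2(0,T;\dom(\Delta_D))$ solve
\begin{equation}\label{Eq: adjoint}
 (-\partial_t-\Delta)\varphi=(-\partial_t-\Delta_H)\Phi,\qquad\varphi(T)=0,
\end{equation}
and put $\phi:=\Phi-\varphi$. Then $\phi$ solves the backward heat equation, equals $\Phi$ on $\{d=0\}$ and vanishes on the side walls. It vanishes near $t=T$, and we extend it by zero to $t>T$. Note that $\overline\phi=2h\Phi-\overline\varphi\in\L^2(0,T;\H^1_0(M))$.

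\begin{lemma}\label{Lem: extension}
With a constant independent of $T$,
\[
 \|\phi\|_{\L^2\L^4}+\|d\,\partial_z\phi\|_{\L^2\L^4}+\|\overline\phi\|_{\L^2(0,T;\H^{2/3}(\IR^2))}\le CT^{1/8}\|\Phi\|_{\L^2\L^4}.
\]
\end{lemma}

\begin{proof}
\emph{The first term.} For $g\in\C_c^\infty((0,T)\times D)$ let $y(t):=\int_0^t\e^{(t-s)\Delta_D}g(s)\,\d s$. By \eqref{Eq: adjoint},
\[
 \iint\varphi g=\int_0^T\langle\partial_t\overline y-\Delta_H\overline y,\Phi\rangle\,\d t .
\]
Since $\overline g=\partial_t\overline y-\overline{\Delta y}$, it follows that $\iint\phi g=\iint\Phi\Lambda y$. Lemma~\ref{Lem: Lambda} and Young's inequality in time give $\|\Lambda y\|_{\L^2\L^{4/3}}\le CT^{1/8}\|g\|_{\L^2\L^{4/3}}$. The estimate follows by duality.

\emph{The second term.} Let $X\in D$ and $r:=c\,d(X)$, with $c$ so small that $d>0$ on $B(X,5r)$. In this ball $D$ coincides with the cylinder $M\times\IR$. Hence $\phi$ and its vertical difference quotients solve the backward heat equation there and vanish on the side walls. Their absolute values, extended by zero, are subsolutions in the whole ball.

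Write $Q_\rho:=(t,t+\rho^2)\times B(X,\rho)$. We apply the local maximum estimate to the difference quotients, and then Caccioppoli's inequality and the local maximum estimate to $|\phi|$. This gives
\[
 |\partial_z\phi(t,X)|\le C\Big(\frac1{|Q_r|}\int_{Q_r}|\partial_z\phi|^2\Big)^{1/2}\le\frac{C}{r|Q_{4r}|}\int_{Q_{4r}}|\phi| .
\]
Thus $d|\partial_z\phi|\le C\mathcal M_t\mathcal M_X\phi$, with the maximal operators in time and in space. Both are bounded on $\L^2(\IR;\L^4(\IR^3))$, the first by the Fefferman-Stein inequality~\cite{FS}. So $\|d\,\partial_z\phi\|_{\L^2\L^4}\le C\|\phi\|_{\L^2\L^4}$.

\emph{The third term.} Choose a partition of unity $(\eta_j)_{j\ge j_0}$ on $D$ such that $\eta_j$ is a function of $d$, is supported in $\{2^{-j-1}\le d\le2^{1-j}\}$ and satisfies $|\nabla\eta_j|\le C2^j$. Testing the equation for $\phi$ with $\eta_j^2\phi\in\H^1_0(D)$ and using \eqref{Eq: Caccioppoli}, we find
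\[
 \|\nabla(\eta_j\phi)\|_{\L^2\L^2}\le\|\phi\nabla\eta_j\|_{\L^2\L^2}\le C2^{3j/4}\|\phi\|_{\L^2\L^4}.
\]
The vertical sections of the support of $\eta_j$ have measure at most $C2^{-j}$. Hence $\phi_j:=\overline{\eta_j\phi}$ satisfies
\[
 \|\phi_j\|_{\L^2\L^2}\le C2^{-3j/4}\|\phi\|_{\L^2\L^4},\qquad\|\nabla_H\phi_j\|_{\L^2\L^2}\le C2^{j/4}\|\phi\|_{\L^2\L^4}.
\]
By interpolation, the norm of $\phi_j$ in $\L^2(0,T;\H^{2/3}(\IR^2))$ is at most $C2^{-j/12}\|\phi\|_{\L^2\L^4}$. Now sum over $j$.
\end{proof}

\section{Proof of the pressure estimate}\label{Sec: pressure}

\noindent The square root property enters through the following lemma on the planar Stokes system.

\begin{lemma}\label{Lem: planar}
Let $W\in\H^1(0,T;\L^2_\sigma(M))\cap\L^2(0,T;\H^1_0(M))$ with $W(0)=0$, and let $P\in\L^2\L^2$ and $R\in\L^2\L^{4/3}$ satisfy $\partial_tW-\Delta_HW+\nabla_HP=R$ in the sense of distributions. Then, with $C$ independent of $T$,
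\[
 \|\partial_tW\|_{\L^2\L^{4/3}}+\|P\|_{\L^2\L^4}+\|P\|_{\L^2\H^{1/3}}\le C\big(\|R\|_{\L^2\L^{4/3}}+\|P\|_{\L^2\L^2}\big).
\]
\end{lemma}

\begin{proof}
Since $\L^{4/3}(M)\subset\H^{-1}(M)$ and weak solutions are unique, $W$ is the solution given by (S2) for the force $\IQ R$. This bounds $\partial_tW$.

Fix $t$ and put $g:=R-\partial_tW\in\L^{4/3}(M)$, so that $W=S^{-1/2}S^{-1/2}\IQ g$. We use (S3) for $r=4$, the embedding $\W^{1,4/3}_{0,\sigma}\hookrightarrow\L^4_\sigma$, and then (S3) for $r=4/3$:
\[
 \|\nabla_HW\|_4\le C\|S^{-1/2}\IQ g\|_4\le C\|S^{-1/2}\IQ g\|_{\W^{1,4/3}}\le C\|g\|_{4/3}.
\]
Moreover, $\dom(S_2^{1/3})\hookrightarrow\H^{2/3}\hookrightarrow\L^4$. By (S3) and duality,
\[
 \|W\|_{\H^{4/3}}\le C\|S_2^{2/3}W\|_2=C\|S_2^{-1/3}\IQ g\|_2\le C\|g\|_{4/3}.
\]
Finally, $\L^{4/3}(M)$ embeds into $\W^{-1,4}(M)$ and into $\H^{-2/3}(M)$. The claim follows from $\nabla_HP=g+\Delta_HW$ and \eqref{Eq: Necas}.
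\end{proof}

The variable depth produces a term of lower order, which we remove by compactness. Here $h\nabla_Hp$ stands for $\nabla_H(hp)-p\nabla_Hh$.

\begin{lemma}\label{Lem: compact}
For every $\eps>0$ there is $C_\eps$ such that all $g\in\L^{4/3}_\sigma(M)$ and all $p\in\H^{1/3}(M)\cap\L^2_{\mathrm{av}}(M)$ satisfy
\[
 \|p\|_2\le\eps\big(\|g\|_{4/3}+\|p\|_{\H^{1/3}}\big)+C_\eps\|g+2h\nabla_Hp\|_{\H^{-1}(M)}.
\]
\end{lemma}

\begin{proof}
Otherwise there is a bounded sequence $(g_n,p_n)$ in $\L^{4/3}_\sigma\times\H^{1/3}$ with $\|p_n\|_2=1$ and $g_n+2h\nabla_Hp_n\to0$ in $\H^{-1}$. A weak limit point satisfies $\|p\|_2=1$ and
\[
 g+\nabla_H(2hp)=2p\nabla_Hh .
\]
The left-hand side is a Helmholtz decomposition in $\L^{4/3}$, and the right-hand side lies in $\L^2$. By the uniqueness in (S1), $g\in\L^2_\sigma(M)$ and $p\in\H^1(M)$. Thus $\int2h|\nabla_Hp|^2=-\int g\cdot\nabla_Hp=0$. Since $p$ has mean value zero, $p=0$, a contradiction.
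\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: pressure}]
The pressure is the sum of the function in \eqref{Eq: A} and a potential of $f-\IP f$. By Lemma~\ref{Lem: domain}(b), the quantity
\[
 \mathcal X:=\|\partial_t\overline v\|_{\L^2\L^{4/3}}+\|p\|_{\L^2\H^{1/3}}
\]
is therefore finite. Put $\mathcal F:=\|f_1\|_{\L^2\L^{4/3}}+\|f_2/d\|_{\L^2\L^{4/3}}$.

Let $\Phi\in\C_c^\infty((0,T)\times M;\IR^2)$ and test the equation with the solution $\varphi=\Phi-\phi$ of \eqref{Eq: adjoint}. Since $\overline\varphi=2h\Phi-\overline\phi$, we obtain
\begin{equation}\label{Eq: averaged}
 \partial_t\overline v-\Delta_H\overline v+2h\nabla_Hp=\overline f-\tau=:R
\end{equation}
in the sense of distributions, where
\[
 \langle\tau,\Phi\rangle:=\int_0^T\!\!\int_Df\cdot\phi+\int_0^T\!\!\int_Mp\,\dv_H\overline\phi .
\]
On almost every vertical line $f_2$ is absolutely continuous and $f_2/d$ is integrable, so $f_2$ vanishes at the end points. Hence $\overline f=\overline{f_1}$ and
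\[
 \int_Df\cdot\phi=\int_Df_1\cdot\phi-\int_D\frac{f_2}{d}\cdot d\,\partial_z\phi .
\]
Extending $p$ to $\H^{1/3}(\IR^2)$, we also see that
\[
 \Big|\int_Mp\,\dv_H\overline\phi\Big|\le C\|p\|_{\H^{1/3}(M)}\|\overline\phi\|_{\H^{2/3}(\IR^2)} .
\]
By Lemma~\ref{Lem: extension} and duality, $R\in\L^2\L^{4/3}$ and, for $T\le1$,
\begin{equation}\label{Eq: R}
 \|R\|_{\L^2\L^{4/3}}\le C\mathcal F+CT^{1/8}\mathcal X .
\end{equation}

Apply Lemma~\ref{Lem: planar} with $W=\overline v$, $P=2hp$ and the force $R+2p\nabla_Hh$. Since $1/h$ is Lipschitz, this gives
\[
 \mathcal X+\|p\|_{\L^2\L^4}\le C\big(\|R\|_{\L^2\L^{4/3}}+\|p\|_{\L^2\L^2}\big).
\]
Lemma~\ref{Lem: compact} with $g=\partial_t\overline v$, together with \eqref{Eq: averaged}, shows that
\[
 \|p\|_{\L^2\L^2}\le\eps\mathcal X+CC_\eps\big(\|R\|_{\L^2\L^{4/3}}+\|\nabla v\|_{\L^2\L^2}\big).
\]
We first choose $\eps$ small, and then $T_0$ small in \eqref{Eq: R}. Then $\mathcal X$ can be absorbed on the left-hand side.
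\end{proof}

\section{Global existence for large initial data}\label{Sec: global}

\noindent Testing \eqref{Eq: momentum} with $v$ and using Lemma~\ref{Lem: temperature}, we see that every strong solution satisfies
\begin{equation}\label{Eq: energy}
 \|v(t)\|_2^2+\int_0^t\big(\|\nabla v\|_2^2+\|G\|_2^2\big)\,\d s\le C_\kappa\big(\|v_0\|_2^2+\|b_0\|_2^2\big),\qquad\|b(t)\|_\infty\le\|b_0\|_\infty .
\end{equation}
These bounds control the strong norm.

\begin{proposition}\label{Prop: apriori}
Let $0<T\le T_0$ and let $(v,b)$ be a strong solution on $[0,T']$ for all $T'<T$. Then
\[
 \sup_{3T/4\le t<T}\|\nabla v(t)\|_2^2+\int_{3T/4}^T\|Av\|_2^2\,\d t\le K,
\]
where $K$ depends only on $\Omega$, $\kappa$, $T$ and an upper bound for $\|v_0\|_2+\|b_0\|_\infty$.
\end{proposition}

\begin{proof}
The letter $K$ denotes constants with this dependence. For $j=1,2,3$ let $\chi_j$ be the continuous function which is $0$ for $t\le(j-1)T/4$, is $1$ for $t\ge jT/4$ and is affine in between. Put $L:=\|\,|v|\,|\nabla v|\,\|_2$.

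\medskip
\noindent\emph{Step 1: the velocity in $\L^4$.}
We have
\[
 N(v,v)=(v\cdot\nabla_H)v+v\dv_Hv+\partial_z(wv).
\]
Hence $(\chi_1v,\chi_1p)$ solves the system in Theorem~\ref{Thm: pressure} with
\[
 f_1=\chi_1\big(G-(v\cdot\nabla_H)v-v\dv_Hv\big)+\chi_1'v,\qquad f_2=-\chi_1wv .
\]
By \eqref{Eq: Hardy}, $\|f_2/d\|_{4/3}\le C\|\nabla v\|_2\|\chi_1v\|_4$, and the quadratic part of $f_1$ obeys the same bound. Theorem~\ref{Thm: pressure} on $(0,t)$ and \eqref{Eq: energy} thus give
\begin{equation}\label{Eq: p}
 \int_0^t\|\chi_1p\|_4^2\,\d s\le K+C\int_0^t\|\nabla v\|_2^2\|\chi_1v\|_4^2\,\d s\qquad(t<T).
\end{equation}

By Lemma~\ref{Lem: domain}(a), $|v|^2v$ and $|v|^4$ lie in $\H^1_0(D)$ for almost every $t$. We may therefore test \eqref{Eq: momentum} with $|v|^2v$, and the transport term vanishes. Since $\||v|^2\|_6\le CL$, we get
\[
 \frac14\frac{\d}{\d t}\|v\|_4^4+L^2\le C\big(\|p\|_4+\|G\|_2\big)\|v\|_4L .
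\]
Young's inequality and $\|v\|_4\le C\|\nabla v\|_2$ lead to
\begin{equation}\label{Eq: L4}
 \frac{\d}{\d t}\|\chi_1v\|_4^4+\chi_1^4L^2\le C\big(\|\chi_1p\|_4^2+\|G\|_2^2+\chi_1'\|\nabla v\|_2^2\big)\|\chi_1v\|_4^2 .
\end{equation}
Divide by $Y:=(1+\|\chi_1v\|_4^4)^{1/2}$ and integrate. By \eqref{Eq: p},
\[
 Y(t)\le K+C\int_0^t\|\nabla v\|_2^2\,Y\,\d s .
\]
Gronwall's lemma and \eqref{Eq: energy} give $Y\le K$. Returning to \eqref{Eq: p} and \eqref{Eq: L4}, we conclude that
\begin{equation}\label{Eq: step1}
 \sup_{T/4\le t<T}\|v(t)\|_4+\int_{T/4}^T\big(L^2+\|v\|_{12}^4\big)\,\d t\le K .
\end{equation}

\medskip
\noindent\emph{Step 2: the weighted shear.}
Let $\omega:=\partial_zv$ and $\theta:=d\,\omega$. On each interval $(0,T')$ we have $\theta\in\L^2\H^1_0$ by Lemma~\ref{Lem: domain}(c), and $\partial_t\theta=d\,\partial_z\partial_tv\in\L^2\H^{-1}$. Differentiating \eqref{Eq: momentum} in $z$ removes the pressure and gives
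\[
 \partial_t\omega-\Delta\omega+(u\cdot\nabla)\omega+(\omega\cdot\nabla_H)v-\omega\dv_Hv=-\kappa\omega^\perp-\nabla_Hb .
\]
We test with $d\psi$, where $\psi\in\C_c^\infty(D;\IR^2)$, and obtain
\begin{equation}\label{Eq: theta}
\begin{aligned}
 \langle\partial_t\theta,\psi\rangle&+\int(\nabla\theta-\omega\otimes\nabla d):\Big(\nabla\psi+\frac\psi d\otimes\nabla d\Big)+\int(u\cdot\nabla)\theta\cdot\psi\\
 &=\int\big((u\cdot\nabla d)\omega-(\theta\cdot\nabla_H)v+\theta\dv_Hv-\kappa\theta^\perp\big)\cdot\psi+\int b\,\dv_H(d\psi).
\end{aligned}
\end{equation}
By \eqref{Eq: a}, $u(t)\in\L^3(D)$ for almost every $t$. In view of \eqref{Eq: Hardy}, the identity extends to $\psi\in\H^1_0(D;\IR^2)$.

For $k>0$ put $\theta_k:=\min(|\theta|,k)$ and choose $\psi:=\theta_k^2\theta$. Define
\[
 \Theta:=\theta_k|\theta|,\qquad e:=\theta_k(|\nabla\theta|+|\omega|),\qquad E:=\|e\|_2,\qquad\Gamma:=\int_0^{|\theta|}\min(s,k)^2s\,\d s .
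\]
Then $\Theta\in\H^1_0(D)$, $\frac14\Theta^2\le\Gamma\le\frac12\Theta^2$ and $\langle\partial_t\theta,\psi\rangle=\frac{\d}{\d t}\int\Gamma$. Pointwise we have
\begin{equation}\label{Eq: pointwise}
 |\nabla\psi|+\frac{|\psi|}d\le3\theta_ke,\qquad|\nabla\Theta|+\frac\Theta d\le2e,\qquad|\nabla(\theta\otimes\psi)|\le4\Theta e .
\end{equation}

Since $\nabla\theta:\nabla\psi\ge\theta_k^2|\nabla\theta|^2$, the second term in \eqref{Eq: theta} is at least $\frac14E^2-C\|\theta_k\omega\|_2^2$. To control the error we integrate by parts in $z$, which is justified by density and \eqref{Eq: Hardy}. Using $\theta_k/d\le|\omega|$, we find
\begin{equation}\label{Eq: key}
 \|\theta_k\omega\|_2^2=\int\partial_zv\cdot\frac\psi d=-\int\frac vd\cdot\Big(\partial_z\psi-\frac\psi d\,\partial_zd\Big)\le3\int|v||\omega|e\le3LE .
\end{equation}

The third term in \eqref{Eq: theta} equals $\int u\cdot\nabla\Gamma$. It vanishes because $\Gamma\in\W^{1,3/2}_0(D)$ and $u\in\L^3$ is divergence free. The Coriolis term vanishes pointwise.

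We turn to the remaining cubic terms. The term with $v\cdot\nabla_Hd$ is bounded by $C\int|v|\Theta e$. So are the two terms with $\nabla_Hv$, after an integration by parts and by \eqref{Eq: pointwise}. For the term with $w$ we use that $w=-\dv_HU$ and that $\partial_zd=-\operatorname{sign}z$ does not depend on $x$:
\[
 \Big|\int w\,\partial_zd\,\frac{\Theta^2}d\Big|=\Big|\int\partial_zd\;U\cdot\nabla_H\frac{\Theta^2}d\Big|\le C\int\frac{|U|}d\,\Theta e .
\]
The first equality holds for $\Theta\in\C_c^\infty(D)$ and extends to $\H^1_0(D)$ by \eqref{Eq: Hardy}. By \eqref{Eq: Hardy}, \eqref{Eq: pointwise} and the Gagliardo-Nirenberg inequality, all cubic terms are therefore at most
\[
 C\|v\|_4\|\Theta\|_4E\le C\|v\|_4\|\Theta\|_2^{1/4}E^{7/4}.
\]
The last term in \eqref{Eq: theta} is bounded by $C\|b_0\|_\infty\|\theta_k\|_2E\le K\|\Theta\|_2^{1/2}E$.

Collecting these estimates and using \eqref{Eq: step1}, \eqref{Eq: key} and Young's inequality, we arrive at
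\[
 \frac{\d}{\d t}\int\Gamma+\frac18E^2\le CL^2+K\Big(1+\int\Gamma\Big)\qquad(T/4<t<T).
\]
Multiply this by $\chi_2^2$. Since $\Theta=d\,\theta_k|\omega|$, estimate \eqref{Eq: key} shows that
\[
 2\chi_2\chi_2'\int\Gamma\le K\chi_2LE\le\frac1{16}\chi_2^2E^2+KL^2 .
\]
Gronwall's lemma and \eqref{Eq: step1} now give $\int_{T/2}^TE^2\,\d t\le K$, uniformly in $k$. As $\|\Theta\|_6\le CE$, letting $k\to\infty$ yields
\begin{equation}\label{Eq: step2}
 \int_{T/2}^T\|\theta\|_{12}^4\,\d t\le K .
\end{equation}

\medskip
\noindent\emph{Step 3: the gradient.}
Write $w\partial_zv=(w/d)\,\theta$ and put $q:=\|v\|_{12}+\|\theta\|_{12}$. By \eqref{Eq: Hardy} and \eqref{Eq: 12},
\[
 \|N(v,v)\|_2\le Cq\|\nabla v\|_{12/5}\le Cq\|\nabla v\|_2^{3/4}\|Av\|_2^{1/4}.
\]
Testing with $Av$ therefore gives
\[
 \frac{\d}{\d t}\|\nabla v\|_2^2+\|Av\|_2^2\le Cq^{8/3}\|\nabla v\|_2^2+C\|G\|_2^2 .
\]
By \eqref{Eq: step1} and \eqref{Eq: step2}, $\int_{T/2}^Tq^{8/3}\,\d t\le K$. We multiply by $\chi_3$ and conclude with \eqref{Eq: energy} and Gronwall's lemma.
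\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: global}]
Proposition~\ref{Prop: local} gives a unique solution on a maximal interval $[0,T_*)$. Suppose that $T_*<\infty$. We apply Proposition~\ref{Prop: apriori} on $[T_*-T,T_*)$ with $T=\min(T_0,T_*)$. Together with Lemma~\ref{Lem: bilinear} and the equation, it shows that $v\in\IE_{T_*}$. In particular $v(T_*)\in X_{1/2}$, and $b(T_*)\in\L^\infty(\Omega)$ by Lemma~\ref{Lem: temperature}. The solution can thus be continued, a contradiction.

Finally, \eqref{Eq: energy} is uniform in time. Applying Proposition~\ref{Prop: apriori} on all intervals of length $\min(T_0,\delta)$ gives \eqref{Eq: uniform}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: energy}]
Choose even $v_0^n\in X_{1/2}$ converging to $v_0$ in $X_0$, and let $(v^n,b^n)$ be the solutions from Theorem~\ref{Thm: global}. By \eqref{Eq: uniform} and Lemma~\ref{Lem: bilinear}, $(v^n)$ is bounded in the strong class on every interval $[\delta,T]$. By \eqref{Eq: energy} and Lemma~\ref{Lem: temperature}, $(b^n)$ is bounded on $[0,T]$ in the class of \eqref{Eq: b}.

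The Aubin-Lions lemma provides a subsequence with $v^n\to v$ in $\L^2(\delta,T;X_{1/2})$ and $b^n\to b$ in $\L^2((0,T)\times\Omega)$, for all $0<\delta<T$. Hence $(v,b)$ is a strong solution on $[\delta,T]$ satisfying \eqref{Eq: uniform}. Moreover, $b$ solves \eqref{Eq: b} on $(0,T)$ with $b(0)=b_0$.

For $\varphi\in\C_c^\infty(D)\cap X_0$ and $t\le1$, the equation and \eqref{Eq: energy} give, uniformly in $n$,
\[
 \Big|\int(v^n(t)-v_0^n)\cdot\varphi\Big|\le K_\varphi t^{1/2},\qquad\|v^n(t)\|_2^2\le\|v^n_0\|_2^2+Kt^{1/2}.
\]
Thus $v(t)\rightharpoonup v_0$ and $\limsup\|v(t)\|_2\le\|v_0\|_2$ as $t\to0$. It follows that $v(t)\to v_0$ in $X_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} D.~Breit and A.~Gaudin, \emph{Optimal regularity results for the Stokes--Dirichlet problem}, arXiv:2511.19091.

\bibitem{BKL} D.~Bresch, A.~Kazhikhov and J.~Lemoine, \emph{On the two-dimensional hydrostatic Navier-Stokes equations}, SIAM J. Math. Anal. \textbf{36} (2004), 796--814.

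\bibitem{CT} C.~Cao and E.~S.~Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. \textbf{166} (2007), 245--267.

\bibitem{CM} M.~Costabel and A.~McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010), 297--320.

\bibitem{FS} C.~Fefferman and E.~M.~Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{GT} F.~Gabel and P.~Tolksdorf, \emph{The Stokes operator in two-dimensional bounded Lipschitz domains}, J. Differential Equations \textbf{340} (2022), 227--272.

\bibitem{GMR} F.~Guill\'en-Gonz\'alez, N.~Masmoudi and M.~A.~Rodr\'iguez-Bellido, \emph{Anisotropic estimates and strong solutions of the primitive equations}, Differential Integral Equations \textbf{14} (2001), 1381--1408.

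\bibitem{HK} M.~Hieber and T.~Kashiwabara, \emph{Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 1077--1115.

\bibitem{HKMT} M.~Hieber, H.~Kozono, S.~Monniaux and P.~Tolksdorf, \emph{Strong solutions to the Keller-Segel-Navier-Stokes system in bounded Lipschitz domains}, arXiv preprint, 2025.

\bibitem{JK} D.~Jerison and C.~E.~Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. \textbf{130} (1995), 161--219.

\bibitem{Kob} G.~M.~Kobelkov, \emph{Existence of a solution ``in the large'' for ocean dynamics equations}, J. Math. Fluid Mech. \textbf{9} (2007), 588--610.

\bibitem{KZ} I.~Kukavica and M.~Ziane, \emph{On the regularity of the primitive equations of the ocean}, Nonlinearity \textbf{20} (2007), 2739--2753.

\bibitem{LTW} J.-L.~Lions, R.~Temam and S.~Wang, \emph{On the equations of the large-scale ocean}, Nonlinearity \textbf{5} (1992), 1007--1053.

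\bibitem{MR} N.~Masmoudi and F.~Rousset, \emph{Uniform regularity for the Navier-Stokes equation with Navier boundary condition}, Arch. Ration. Mech. Anal. \textbf{203} (2012), 529--575.

\bibitem{Mit} D.~Mitrea, \emph{Sharp $L^p$-Hodge decompositions for Lipschitz domains in $\IR^2$}, Adv. Differential Equations \textbf{7} (2002), 343--364.

\bibitem{MM} M.~Mitrea and S.~Monniaux, \emph{The regularity of the Stokes operator and the Fujita-Kato approach to the Navier-Stokes initial value problem in Lipschitz domains}, J. Funct. Anal. \textbf{254} (2008), 1522--1574.

\bibitem{Ouh} E.~M.~Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem{PTZ} M.~Petcu, R.~Temam and M.~Ziane, \emph{Some mathematical problems in geophysical fluid dynamics}, Handbook of Numerical Analysis XIV, Elsevier, 2009, 577--750.

\bibitem{Sav} G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

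\bibitem{Shen} Z.~Shen, \emph{Resolvent estimates in $L^p$ for the Stokes operator in Lipschitz domains}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 395--424.

\bibitem{Shen26} Z.~Shen, \emph{Resolvent estimates for the Stokes operator in a three-dimensional Lipschitz domain}, arXiv:2609.02552.

\bibitem{Zia} M.~Ziane, \emph{Regularity results for Stokes type systems}, Appl. Anal. \textbf{58} (1995), 263--292.

\end{thebibliography}
\end{document}
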